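\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\baselinestretch}{1.2}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\zp}{{\bf Z}_p}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem A}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Massey Products and Class Groups\\ via Shapiro's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
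We give a short proof of a theorem of Sharifi on $\zp$-extensions
$L_{\infty}$ of the field obtained from a number field by adjoining all
$p$-power roots of unity. The theorem expresses, in terms of Massey
products, the decomposition-free quotients in the augmentation filtration
of the completely split Iwasawa module over $L_{\infty}$. We prove it with
the original defining systems, for every prime $p$, and with no condition
on the splitting of primes. The argument rests on Shapiro's lemma, one long
exact sequence, and the description of a class group as the kernel of an
inflation map.
\end{abstract}

\section{Introduction} \label{intro}

\subsection{The augmentation filtration}

Genus theory compares the class group of a field with the coinvariants of
the class group of a cyclic extension. The coinvariants are only the first
graded piece of a filtration, and in \cite{sharifi}, Sharifi showed that
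over cyclotomic towers the later pieces are governed by Massey products.

Let $p$ be a prime, let $K$ be a number field containing $\mu_p$ (and
$\mu_4$ if $p = 2$), and set $K_{\infty} = K(\mu_{p^{\infty}})$. Take a
$\zp$-extension $L_{\infty}/K_{\infty}$ in which only finitely many primes
ramify. Write $G$ for its Galois group, $\sigma$ for a topological
generator, and $I_G$ for the ideal of $\zp[[G]]$ generated by
$T = \sigma-1$. Each of $K_{\infty}$ and $L_{\infty}$ has a largest
unramified abelian pro-$p$ extension that is completely split above $p$,
and we call the two Galois groups $\mc{A}_K$ and $\mc{A}_L$. The
$(k+1)$-fold Massey products $(a,\ldots,a,b)$, in which $a$ is a Kummer
generator of $L_{\infty}$, give rise to a subgroup $\mc{P}_{L/K}^{(k)}$ of
$\mc{A}_K$. In its simplest case, the main result of \cite{sharifi} reads as
follows.

\begin{thm}[Sharifi]
  Suppose that $L_{\infty}$ has just one prime over $p$ and that no other
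  prime ramifies in $L_{\infty}/K_{\infty}$. Then for every $k \ge 1$, we
  have canonically
  $$
    I_G^k\mc{A}_L/I_G^{k+1}\mc{A}_L \cong
    (\mc{A}_K/\mc{P}_{L/K}^{(k)}) \otimes_{\zp} G^{\otimes k}.
  $$
  When $L_{\infty}/K$ is Galois, the isomorphism is
  $\Gal(K_{\infty}/K)$-equivariant.
\end{thm}

Our purpose is to give a short proof of the general result
\cite[Theorem 6.3]{sharifi}, which needs neither hypothesis on primes. It
appears below as Theorem \ref{mainthm}.

\subsection{Earlier proofs}

Let $N \colon \mc{A}_L \to \mc{A}_K$ be restriction, and let $\mc{A}_L[T^k]$
be the kernel of $T^k$ on $\mc{A}_L$. The difficulty of the theorem lies in
the equality
\begin{equation} \label{key}
  \mc{P}_{L/K}^{(k)} = N(\mc{A}_L[T^k]),
\end{equation}
which is \cite[Lemma 6.1]{sharifi}. There it is reached in several stages.
The theory of embedding problems turns a Massey product into a
transgression. Combinatorial congruences for derivative operators in group
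rings provide a factorization of a certain ideal. Together, these give a
formula for the product as an ideal class, extending that of McCallum and
Sharifi \cite{mcs} for cup products. Finally, an error term arising from
primes that do not split completely is shown to vanish in the limit.

A more conceptual approach was found by Lam, Liu, Sharifi, Wake, and Wang
\cite{llsww}. They recognized these Massey products as values of connecting
maps, and they used Tate's descent spectral sequence, for a group of finite
cohomological dimension, to identify the cokernels of those maps with the
graded pieces of a top-degree Iwasawa cohomology group. That group is in
general larger than $\mc{A}_L$, and their defining systems are more general
than those of \cite{sharifi}. The return to class groups is carried out in
\cite{reciprocity} by imposing local conditions, and it produces a six-term
exact sequence. We do not recover that sequence, the results of \cite{llsww}
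for noncyclic groups, or the explicit formula of
\cite[Theorem 5.4]{sharifi}. Our point is that none of them is needed for
\eqref{key}.

\subsection{The argument}

Consider a cyclic layer $L/K$ of number fields with group $Q$, and set
$R = \Z/p^m\Z$ and $M = R[Q]$. For a Galois module $X$, let $C(K,X)$ consist
of the classes in $H^2$ with restricted ramification that die on inflation
to the absolute Galois group. Then $C(K,R)$ and $C(K,M)$ are the $S$-class
groups of $K$ and $L$ modulo $p^m$ (Section \ref{classgroups}). The defining
systems of \cite{sharifi} represent exactly those classes with coefficients
in $M/T^kM$ that lift to $M$ over the absolute Galois group. By the long
exact sequence, their Massey products therefore make up the image of
$$
  \ker\bigl(C(K,T^kM) \to C(K,M)\bigr)
$$
in $C(K,R)$ (Sections \ref{kummer} and \ref{massey}). If $T^k$ were injective
on $M$, this kernel would be the $T^k$-torsion in the class group of $L$, as
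\eqref{key} demands. It is not injective, but its kernel dies on passing far
enough down the tower, and that is enough (Section \ref{iwasawa}). We use no
descent spectral sequence, bound on cohomological dimension, duality theorem,
or local cohomology.

Several of the ideas are borrowed. The interpretation \eqref{bockstein} of
a Massey product as a connecting map is from \cite{llsww}. The link between
defining systems and cocycles valued in the whole group ring is found there
as well, and in \cite[Section 3.4]{hwwe} and \cite[Section 3]{qi}. That the
images of higher connecting maps are reductions of torsion classes goes back
to Massey's exact couples \cite{massey}, which have been applied to Massey
products and infinite cyclic covers in topology \cite{kp, pajitnov}. The
deduction of the theorem from \eqref{key} follows \cite{sharifi}. What we add
is the description of Sharifi's groups in Proposition \ref{finitelevel} and
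the passage from it to \eqref{key}. No result of these papers is assumed. We
take for granted only Kummer theory, Hilbert's Theorem 90, the formalism of
group cohomology \cite[Chapter I]{nsw}, and classical algebraic number
theory, including Hilbert class fields and the principal ideal theorem
\cite{neukirch}.

\section{Kummer theory} \label{kummer}

In this section, we attach a group ring-valued cocycle to each nonzero
element of a Kummer extension. We write $G_E$ for the absolute Galois group
of a field $E$ and $G_{E'/E}$ for $\Gal(E'/E)$. Throughout, we use that
corestriction is transitive and commutes with inflation, connecting maps, and
maps of coefficients \cite[Section I.5]{nsw}.

Fix integers $1 \le m \le l$ and a field $K$, of characteristic other than
$p$, that contains a primitive $p^l$th root of unity $\zeta$. Let
$L = K(\alpha)$ have degree $p^l$ over $K$, where $\alpha^{p^l} = a \in K$.
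The group $Q = G_{L/K}$ is generated by the element $\sigma$ with
$\sigma\alpha = \zeta\alpha$, and we define $\chi \colon G_K \to \Z/p^l\Z$ by
$g|_L = \sigma^{\chi(g)}$. We use $\zeta^{p^{l-m}}$ to identify
$R = \Z/p^m\Z$ with $\mu_{p^m}$. For $E = K$ or $L$ and $x \in E^{\times}$, let
$\kappa_x \colon G_E \to R$ be the Kummer character of a $p^m$th root of $x$.

Set $T = \sigma-1$ and
$$
  M = R[Q] = R[T]/((1+T)^{p^l}-1),
$$
and let $g \in G_K$ act on $M$ as multiplication by $(1+T)^{\chi(g)}$. Let
$\iota \colon R \to M$ be the inclusion and $\epsilon \colon M \to R$ the
augmentation. For any Galois extension $\Omega/K$ containing $L$, Shapiro's
lemma \cite[Section I.6]{nsw} says that
$$
  \sh = \Cor \circ\, \iota_* \colon
  H^i(G_{\Omega/L},R) \to H^i(G_{\Omega/K},M)
$$
is an isomorphism, its inverse being restriction followed by the coefficient
of $1 \in Q$. It commutes with inflation and satisfies
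\begin{equation} \label{shapiro}
  \epsilon_*\sh(x) = \Cor x, \qquad
  \Res\sh(x) = \sum_{g \in Q} (gx) \cdot g, \qquad
  \sh(\sigma x) = \sigma^{-1} \cdot \sh(x).
\end{equation}
The first formula holds as $\epsilon\iota = 1$, and the second as
$\Res \circ \Cor = \sum_{g \in Q} g$. The second shows that $\Res$ is
injective here, and it then gives the third.

\begin{lemma} \label{cocycle}
  Fix a lift $\tilde{\sigma} \in G_K$ of $\sigma$. For $y \in L^{\times}$ with
  norm $b \in K^{\times}$, there is a unique cocycle $f_y \colon G_K \to M$
  such that
  \begin{equation} \label{fy}
    f_y(\tilde{\sigma}) = \kappa_b(\tilde{\sigma})
    \quad \text{and} \quad
    f_y(\tau) = \sum_{g \in Q} \kappa_{gy}(\tau)\, g
    \quad \text{for } \tau \in G_L.
  \end{equation}
  It represents $\sh(\kappa_y)$, and $\epsilon \circ f_y = \kappa_b$. Every
  class in $H^1(G_K,M)$ contains some $f_y$.
\end{lemma}

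\begin{proof}
  By \eqref{shapiro}, any cocycle $f$ in the class $\sh(\kappa_y)$ has the
  required values on $G_L$ and satisfies
  $\epsilon \circ f = \Cor \kappa_y = \kappa_b$. Thus
  $f(\tilde{\sigma}) = \kappa_b(\tilde{\sigma}) + Tz$ for some $z \in M$, and
  we obtain $f_y$ by subtracting the coboundary of $z$. It is unique because
  $\tilde{\sigma}$ and $G_L$ generate $G_K$. The last assertion holds because
  $\sh$ is onto and every element of $H^1(G_L,R)$ is some $\kappa_y$.
\end{proof}

\section{Massey products} \label{massey}

We keep the notation of Section \ref{kummer}, and we fix $\Omega$ and an
integer $k$ with $1 \le k < p^{l-m+1}$. Then $p^m$ divides $\binom{p^l}{j}$
for $1 \le j \le k$, so
$$
  M/T^{k+1}M = R[T]/(T^{k+1}).
$$
For $j \le k$, an element of $M$ thus has a well-defined coefficient of $T^j$,
which for $(1+T)^{\chi(g)}$ is $\binom{\chi(g)}{j}$. The coefficient of $T^k$
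is a $G_K$-equivariant map
$$
  \lambda \colon T^kM \to R, \qquad \lambda(T^kz) = \epsilon(z).
$$
Let $\delta$ denote the connecting map from $H^1$ to $H^2$ for the sequence
\begin{equation} \label{ses}
  0 \to T^kM \xrightarrow{\theta} M \to M/T^kM \to 0.
\end{equation}

A {\em defining system} for the $(k+1)$-fold Massey product $(a,\ldots,a,b)$
is a homomorphism $\rho$ from $G_{\Omega/K}$ to the unipotent upper-triangular
matrices in $GL_{k+2}(R)$, taken modulo the $(1,k+2)$-entry, whose entries just
above the diagonal are $\kappa_a, \ldots, \kappa_a, \kappa_b$. Its
{\em Massey product} is the class in $H^2(G_{\Omega/K},R)$ of
$$
  (g,h) \mapsto \sum_{i=2}^{k+1} \rho_{1,i}(g)\rho_{i,k+2}(h).
$$

We consider only systems with $\rho_{i,j} = \binom{\chi}{j-i}$ for
$i < j \le k+1$. Such a system is determined by its last column, which we
record as
$$
  f = \sum_{j=0}^{k-1} \rho_{k+1-j,k+2}\, T^j \colon G_{\Omega/K} \to M/T^kM.
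$$
Multiplying matrices, we see that $\rho$ is a homomorphism precisely when
$f(gh) = f(g) + (1+T)^{\chi(g)}f(h)$, that is, when $f$ is a cocycle. The same
sum defines a lift $\tilde{f}$ of $f$ to $M$, and the coefficient of $T^k$ in
$$
  d\tilde{f}(g,h) = (1+T)^{\chi(g)}\tilde{f}(h) - \tilde{f}(gh) + \tilde{f}(g)
$$
is $\sum_{s=1}^{k} \binom{\chi(g)}{s}\rho_{s+1,k+2}(h)$. Hence, as in
\cite{llsww}, the Massey product of the system $f$ is
\begin{equation} \label{bockstein}
  \lambda_*\delta[f].
\end{equation}

The system $f$ is {\em proper} if its inflation to $G_K$ is $f_y \bmod T^k$
for some $y \in L^{\times}$ of norm $b$. We let
$P_{m,L/K}^{(k)} \subseteq H^2(G_{\Omega/K},R)$ be the set of Massey products
of all proper defining systems, with $b$ allowed to vary.

\begin{remark}
  These are the definitions of \cite[Section 4]{sharifi}, with the Tate twists
  trivialized by $\zeta$. Indeed, the homomorphism attached there to $y$ is
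  specified by its values on $\tilde{\sigma}$ and $G_L$, and its last column is
  given by \eqref{fy} modulo $T^{k+1}$. The condition imposed there on $y$ is
  that $D^{(k-1)}y \in \Omega^{\times p^m}$, where
  $$
    (-\sigma)^j D^{(j)} = \sum_{i=0}^{p^l-1} \binom{i}{j}\sigma^i,
  $$
  while ours is that $f_y \bmod T^k$ vanish on $G_{\Omega}$. To see that the two
  agree, note from \eqref{fy} that the coefficient of $T^{k-1}$ in $f_y|_{G_L}$
  is the Kummer character of $(-\sigma)^{k-1}D^{(k-1)}y$. The image of
  $G_{\Omega}$ in $R[T]/(T^k)$ is an ideal, as
  $f_y(g\tau g^{-1}) = gf_y(\tau)$ for $g \in G_K$ and $\tau \in G_L$, and a
  nonzero ideal contains a nonzero multiple of $T^{k-1}$.
\end{remark}

For a finite extension $E$ of $K$ in $\Omega$ and a $G_{\Omega/E}$-module $X$,
set
$$
  C(E,X) = \ker\bigl(\Inf \colon H^2(G_{\Omega/E},X) \to H^2(G_E,X)\bigr).
$$
These groups are respected by corestriction and by maps of coefficients.

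\begin{proposition} \label{finitelevel}
  A class $c \in H^1(G_{\Omega/K},M/T^kM)$ contains a proper defining system if
  and only if $\delta c \in C(K,T^kM)$. Consequently,
  $$
    P_{m,L/K}^{(k)} = \lambda_*B, \quad \text{where} \quad
    B = \ker\bigl(\theta_* \colon C(K,T^kM) \to C(K,M)\bigr).
  $$
  In particular, $P_{m,L/K}^{(k)}$ is a subgroup of $C(K,R)$.
\end{proposition}

\begin{proof}
  Since $G_{\Omega}$ acts trivially on $M$, every $1$-coboundary on $G_K$ is
  inflated from one on $G_{\Omega/K}$. So $c$ contains a proper defining system
  if and only if $\Inf c$ is the class of some $f_y \bmod T^k$. By Lemma
  \ref{cocycle}, this means that $\Inf c$ lifts to $H^1(G_K,M)$, or
  equivalently that $\Inf \delta c = \delta \Inf c$ vanishes. This is the first
  assertion. Over $G_{\Omega/K}$, the image of $\delta$ is the kernel of
  $\theta_*$, so $\delta$ maps the classes of proper defining systems onto $B$.
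  Now apply \eqref{bockstein}.
\end{proof}

\section{Class groups} \label{classgroups}

Now let $K$ be a number field, let $S$ be a set of its primes containing the
archimedean primes and those over $p$, and let $\Omega$ be the largest
extension of $K$ unramified outside $S$. For a finite extension $E$ of $K$ in
$\Omega$, write $I_{E,S}$ for the group of fractional ideals of the
$S$-integers of $E$, and $A_{E,S}$ for the $p$-part of their class group
$\mr{Cl}_{E,S}$. The next lemma is well known (compare
\cite[Section VIII.3]{nsw}).

\begin{lemma} \label{classgroup}
  There is a canonical isomorphism $A_{E,S}/p^m \cong C(E,\mu_{p^m})$. It
  respects Galois actions, it takes norms to corestrictions, and for
  $m' \le m$ it takes reduction modulo $p^{m'}$ to the map induced by the
  $p^{m-m'}$th power $\mu_{p^m} \to \mu_{p^{m'}}$.
\end{lemma}

\begin{proof}
  Let $U$ be the group of $S$-units of $\Omega$, and let $\mc{I}$ be the direct
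  limit of the $I_{E',S}$ over the finite Galois extensions $E'/E$ in $\Omega$.
  The sequences
  $$
    1 \to U \to \Omega^{\times} \to \mc{I} \to 1
    \quad \text{and} \quad
    1 \to \mu_{p^m} \to U \xrightarrow{p^m} U \to 1
  $$
  are exact, the first because every ideal of $E'$ becomes principal in its
  Hilbert class field, and the second because $S$ contains the primes over $p$.
  Each $I_{E',S}$ is a permutation module for $G_{E'/E}$, so it has trivial
  $H^1$, and its invariants are $I_{E,S}$ as $E'/E$ is unramified outside $S$.
  The first sequence and Hilbert's Theorem 90 therefore give
  $H^1(G_{\Omega/E},U) \cong \mr{Cl}_{E,S}$ and injections
  $$
    H^2(G_{\Omega/E},U) \hookrightarrow H^2(G_{\Omega/E},\Omega^{\times})
    \hookrightarrow \Br(E).
  $$
  As $H^2(G_E,\mu_{p^m})$ also injects into $\Br(E)$, the group
  $C(E,\mu_{p^m})$ is the kernel of
  $H^2(G_{\Omega/E},\mu_{p^m}) \to H^2(G_{\Omega/E},U)$. By the second
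  sequence, this kernel is $\mr{Cl}_{E,S}/p^m$. The isomorphism is induced by
  two successive connecting maps starting from
  $H^0(G_{\Omega/E},\mc{I}) = I_{E,S}$, and their naturality gives the stated
  compatibilities.
\end{proof}

This is the same embedding of $A_{E,S}/p^m$ in cohomology as is used in
\cite[Section 5]{sharifi}. For $L \subset \Omega$ as in Section \ref{kummer},
the map $\sh$ carries $C(L,R)$ isomorphically onto $C(K,M)$, and we identify
\begin{equation} \label{dictionary}
  C(K,R) = A_{K,S}/p^m \quad \text{and} \quad C(K,M) = A_{L,S}/p^m.
\end{equation}
By \eqref{shapiro}, the map $\epsilon_*$ becomes the norm, and multiplication
by $T$ on $M$ induces $\sigma^{-1}-1$ on $A_{L,S}/p^m$. Since this is a unit
multiple of $\sigma-1$, the kernel of $T^k$ is the same on the two sides.

\section{Iwasawa theory} \label{iwasawa}

In this section, we work in the setting of \cite[Section 6]{sharifi}. Thus $F$
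is a number field, $K$ is $F(\mu_p)$ or, for $p = 2$, $F(\mu_4)$, and
$L_{\infty}$, $G$, $\mc{A}_K$, and $\mc{A}_L$ are as in the introduction. We do
not assume $L_{\infty}/K$ to be Galois. Let $S$ be a finite set of primes as in
Section \ref{classgroups}, large enough that $L_{\infty} \subset \Omega$. Set
$K_n = K(\mu_{p^n})$, and fix primitive $p^n$th roots of unity $\zeta_n$ with
$\zeta_{n+1}^p = \zeta_n$.

By Kummer theory, $L_{\infty}$ is an increasing union of fields
$L_n = K_n(\alpha_n)$, indexed by all large $n$, with
$$
  \alpha_n^{p^{l_n}} = a_n \in K_n^{\times} - K_n^{\times p}
  \quad \text{and} \quad
  a_{n+1} \in a_nK_{n+1}^{\times p^{l_n}},
$$
where the $l_n \le n$ are positive, nondecreasing, and unbounded. We fix any
such presentation. No $a_n$ is a $p$th power in $K_{\infty}$, so $G$ has a
generator $\sigma$ with $\sigma\alpha_n = \zeta_{l_n}\alpha_n$ for all $n$.
Given $k \ge 1$, we also fix positive, nondecreasing, unbounded integers $m_n$
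with $k < p^{l_n-m_n+1}$. This includes all the choices allowed in
\cite{sharifi}, where $k < p^{l_n-m_n}(p-1)$.

Write $\mc{A}_K = G_{\mc{H}_K/K_{\infty}}$ and
$\mc{A}_L = G_{\mc{H}_L/L_{\infty}}$. Away from $p$, the residue fields of
$K_{\infty}$ and $L_{\infty}$ have no extensions of degree $p$, so such primes
split completely in any pro-$p$ extension in which they are unramified. Hence
$\mc{H}_K$ and $\mc{H}_L$ are the largest abelian pro-$p$ extensions of
$K_{\infty}$ and $L_{\infty}$ in which {\em every} prime splits completely. The
Artin maps identify
\begin{equation} \label{cft}
  \mc{A}_K = \varprojlim A_{K_n,S}/p^{m_n}
  \quad \text{and} \quad
  \mc{A}_L = \varprojlim A_{L_n,S}/p^{m_n},
\end{equation}
the limits being taken under norms, and $N \colon \mc{A}_L \to \mc{A}_K$ is the
limit of the norms from $L_n$ to $K_n$.

Let $R_n$, $M_n$, $B_n$, and $P_n = P_{m_n,L_n/K_n}^{(k)}$ be the objects of
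Sections \ref{kummer} and \ref{massey} for $L_n/K_n$ and $m_n$. For $t \ge n$,
let $\pi$ denote the natural surjection $M_t \to M_n$, as well as the maps it
induces, such as $R_t \to R_n$ and $T^kM_t \to T^kM_n$. These are
$G_{K_t}$-equivariant and commute with $\iota$, $\epsilon$, $\lambda$, and
$\theta$. For any $G_{\Omega/K_t}$-equivariant map $\phi \colon X \to Y$ into a
$G_{\Omega/K_n}$-module, set
$$
  \phi_{\#} = \Cor_{K_t/K_n} \circ\, \phi_* \colon C(K_t,X) \to C(K_n,Y).
$$
Transitivity of corestriction gives, in any degree,
\begin{equation} \label{transition}
  \Cor_{K_t/K_n} \circ\, \pi_* \circ \sh
  = \Cor_{L_t/K_n} \circ\, \iota_* \circ \pi_*
  = \sh \circ \Cor_{L_t/L_n} \circ\, \pi_*.
\end{equation}
Thus, under \eqref{dictionary}, the maps $\pi_{\#}$ on $C(K_t,R_t)$ and
$C(K_t,M_t)$ are the transition maps in \eqref{cft}. Since $\pi$ commutes with
$\theta$ and $\lambda$, we have $\pi_{\#}B_t \subseteq B_n$ and hence
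$\pi_{\#}P_t \subseteq P_n$. Following \cite{sharifi}, we may now define
$$
  \mc{P}_{L/K}^{(k)} = \varprojlim P_n \subseteq \mc{A}_K
$$
for $k \ge 1$, and $\mc{P}_{L/K}^{(0)} = 0$.

The following lemma lets us divide by $T^k$, at the cost of moving down the
tower.

\begin{lemma} \label{divide}
  For each $n$, there exist $t \ge n$ and a $G_{K_t}$-equivariant homomorphism
  $v \colon T^kM_t \to M_n$ with $v(T^kz) = \pi(z)$ for all $z \in M_t$.
\end{lemma}

\begin{proof}
  We need only choose $t$ so that $T^kz = 0$ implies $\pi(z) = 0$. As $M_n$ is a
  finite local ring, $T^rM_n = 0$ for some $r$. Take $t$ so large that $p^{m_n}$
  divides $\binom{p^{l_t}}{j}$ for $1 \le j < r+k$. Then $\pi$ factors as
  $$
    M_t \to R_n[T]/(T^{r+k}) \to M_n.
  $$
  An element of the middle ring that is killed by $T^k$ is a multiple of $T^r$,
  so it maps to $0$ in $M_n$.
\end{proof}

\begin{proposition} \label{torsion}
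  For all $k \ge 0$, we have $\mc{P}_{L/K}^{(k)} = N(\mc{A}_L[T^k])$.
\end{proposition}

\begin{proof}
  We may assume that $k \ge 1$. Let $J_n$ be the kernel of $T^k$ on
  $C(K_n,M_n) = A_{L_n,S}/p^{m_n}$. We compare $\epsilon_*J_n$ with $P_n$, which
  equals $\lambda_*B_n$ by Proposition \ref{finitelevel}.

  Let $u \colon M_n \to T^kM_n$ be multiplication by $T^k$, so that
  $\theta u = T^k$ and $\lambda u = \epsilon$. The first identity gives
  $u_*J_n \subseteq B_n$, and the second then gives
  $$
    \epsilon_*J_n = \lambda_*u_*J_n \subseteq P_n.
  $$
  Next, take $t$ and $v$ as in Lemma \ref{divide}, so that $T^kv = \pi\theta$
  and $\epsilon v = \pi\lambda$. The first identity gives
  $v_{\#}B_t \subseteq J_n$, and the second then gives
  $$
    \pi_{\#}P_t = \pi_{\#}\lambda_*B_t = \epsilon_*v_{\#}B_t
    \subseteq \epsilon_*J_n.
  $$
  The two inclusions show that $\varprojlim P_n = \varprojlim \epsilon_*J_n$
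  inside $\mc{A}_K$. As the $J_n$ are finite, the latter group is the image
  under $N$ of $\varprojlim J_n = \mc{A}_L[T^k]$.
\end{proof}

In particular, $\mc{P}_{L/K}^{(k)}$ depends on none of the choices we have made.

What remains is Galois theory. Let $\mc{D}$ be the closed subgroup of
$\mc{E} = G_{\mc{H}_L/K_{\infty}}$ generated by the decomposition groups of all
primes, and set
$$
  \mc{D}_{L/K} = \mc{D} \cap \mc{A}_L
  \quad \text{and} \quad
  \mc{A}_{L/K} = \Gal(\mc{H}_K/\mc{H}_K \cap L_{\infty}).
$$
The $k$th {\em decomposition-free quotient} of $\mc{A}_L$ is
$$
  \mc{Q}_{L/K}^{(k)} =
  I_G^k\mc{A}_L/(I_G^k\mc{D}_{L/K} + I_G^{k+1}\mc{A}_L).
$$

\begin{theorem}[Sharifi] \label{mainthm}
  Let $k \ge 0$. The rule $(\sigma-1)^kx \mapsto Nx \otimes \sigma^{\otimes k}$,
  for $x \in \mc{A}_L$, defines an isomorphism of $\zp$-modules
  $$
    \mc{Q}_{L/K}^{(k)} \xrightarrow{\sim}
    (\mc{A}_{L/K}/\mc{P}_{L/K}^{(k)}) \otimes_{\zp} G^{\otimes k}
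  $$
  that is independent of $\sigma$. It commutes with every automorphism of
  $L_{\infty}$ preserving $K_{\infty}$. In particular, it is
  $\zp[[G_{K_{\infty}/K}]]$-linear if $L_{\infty}/K$ is Galois, and
  $\zp[[G_{K_{\infty}/F}]]$-linear if $L_{\infty}/F$ is Galois.
\end{theorem}

\begin{proof}
  We have $\mc{H}_K \subseteq \mc{H}_L$, and the image of $N$ is $\mc{A}_{L/K}$.
  Since $\mc{E}/\mc{A}_L = G$ is procyclic, the closed commutator subgroup of
  $\mc{E}$ is $T\mc{A}_L$. Now $\mc{H}_K$ is the largest abelian subextension of
  $\mc{H}_L/K_{\infty}$ in which all primes split completely, so
  $G_{\mc{H}_L/\mc{H}_K} = \mc{D} \cdot T\mc{A}_L$. Intersecting with $\mc{A}_L$,
  we find that
  $$
    \ker N = \mc{D}_{L/K} + T\mc{A}_L.
  $$
  Hence $\mc{Q}_{L/K}^{(k)} = T^k\mc{A}_L/T^k(\ker N)$, and we have isomorphisms
  $$
    \mc{Q}_{L/K}^{(k)} \xleftarrow{\ T^k\ }
    \mc{A}_L/(\mc{A}_L[T^k] + \ker N) \xrightarrow{\ N\ }
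    \mc{A}_{L/K}/\mc{P}_{L/K}^{(k)},
  $$
  the second by Proposition \ref{torsion}. This gives the desired map.

  Replacing $\sigma$ by $\sigma^j$ with $j \in \zp^{\times}$ multiplies both
  $(\sigma-1)^k \bmod I_G^{k+1}$ and $\sigma^{\otimes k}$ by $j^k$, so the map is
  unchanged. An automorphism $\gamma$ of $L_{\infty}$ preserving $K_{\infty}$
  commutes with $N$ and takes $(\sigma-1)^kx$ to
  $(\gamma\sigma\gamma^{-1}-1)^k\gamma x$. Equivariance therefore follows from
  the independence of $\sigma$.
\end{proof}

\begin{remark}
  The set $S$ is not explicitly required to be finite in \cite{sharifi}, but the
  identifications \eqref{cft} are part of the setting there, and they need some
  restriction: if $S$ contains every prime, then all $S$-class groups vanish. We
  have used the finiteness of $S$ only through \eqref{cft}, so our proof applies
  to every $S$ for which \eqref{cft} holds.
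\end{remark}

The following case of Theorem \ref{mainthm} contains Theorem A.

\begin{corollary}
  Suppose that one prime of $K_{\infty}$ has decomposition group $G$ in
  $L_{\infty}$ and that all others split completely. Then for all $k \ge 0$,
  $$
    I_G^k\mc{A}_L/I_G^{k+1}\mc{A}_L \cong
    (\mc{A}_K/\mc{P}_{L/K}^{(k)}) \otimes_{\zp} G^{\otimes k}.
  $$
\end{corollary}

\begin{proof}
  The exceptional prime splits completely in $\mc{H}_K$, so
  $\mc{H}_K \cap L_{\infty} = K_{\infty}$ and $\mc{A}_{L/K} = \mc{A}_K$. Every
  decomposition group in $\mc{E}$ injects into $G$, so the nontrivial ones are
  all conjugate. The image of $\mc{D}$ in the abelian group $\mc{E}/T\mc{A}_L$ is
  then the image of just one of them, and so it injects into $G$. That is,
  $\mc{D}_{L/K} \subseteq T\mc{A}_L$.
\end{proof}

In the introduction to \cite{sharifi}, the group $\mc{P}_{L/K}^{(k)}$ is
described using only norm compatible sequences of $p$-units (see also
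\cite[Proposition 6.5]{sharifi}). This plays no role in Theorem \ref{mainthm},
but we end by checking that it gives the same group.

\begin{proposition}
  Let $k \ge 1$ and $(x_n) \in \mc{P}_{L/K}^{(k)}$. There exist $p$-units
  $b_n \in K_n$, with $N_{K_{n+1}/K_n}b_{n+1} \in b_nK_n^{\times p^{m_n}}$, such
  that each $x_n$ is the Massey product of a proper defining system for
  $(a_n,\ldots,a_n,b_n)$.
\end{proposition}

\begin{proof}
  Let $V_n \subseteq H^1(G_{\Omega/K_n},M_n/T^kM_n)$ consist of the classes of
  proper defining systems. It is finite by Hermite's theorem, as $S$ is finite.
  By Proposition \ref{finitelevel}, the $V_n$ form an inverse system under
  $\Cor \circ\, \pi_*$, compatibly with the surjections
  $\lambda_*\delta \colon V_n \to P_n$. So $(x_n)$ lifts to some
  $(c_n) \in \varprojlim V_n$. It suffices to represent each $c_n$ by an
  $f_y \bmod T^k$ for which $b_n = N_{L_n/K_n}y$ is a $p$-unit, since
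  $\kappa_{b_n} = \epsilon_*c_n$ then gives the norm compatibility.

  Fix $n$, let $t \ge n$, and let $y_t \in L_t^{\times}$ give rise to $c_t$. By
  \eqref{transition} for absolute Galois groups, $y = N_{L_t/L_n}y_t$ gives rise
  to $c_n$. The element $b = N_{L_n/K_n}y$ is the norm from $K_t$ of
  $N_{L_t/K_t}y_t \in \Omega^{\times p^{m_t}}$. Its valuations outside $S$ are
  therefore divisible by $p^{m_t}$. At each of the finitely many remaining finite
  primes not over $p$, its valuation is divisible by the residue degree in
  $K_t/K_n$, a power of $p$ that tends to infinity with $t$.

  Let $p^e$ be the $p$-part of the class number of $K_n$. For large $t$, we
  conclude that $b\,\mc{O}_{K_n}[1/p] = \mf{a}^{p^{e+l_n}}$ for some fractional
  ideal $\mf{a}$. The class of $\mf{a}$ has $p$-power order, so $\mf{a}^{p^e}$
  has a generator $d \in K_n^{\times}$, and the norm $bd^{-p^{l_n}}$ of $y/d$ is
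  a $p$-unit. Finally, $f_{y/d} \equiv f_y \bmod T^k$ by \eqref{fy}, because
  $d^{p^{l_n}}$ has trivial Kummer character and the norm element
  $\sum_{j \ge 1} \binom{p^{l_n}}{j}T^{j-1}$ of $M_n$ lies in $T^kM_n$.
\end{proof}

\renewcommand{\baselinestretch}{1}
\end{document}
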